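\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\intt}{int}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The critical volume in convex cylinders]{The critical volume for isoperimetric regions in convex cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K\subset\rr^m$ be an arbitrary convex body. We show that the product of $K$ with a ball of radius $R$ is an isoperimetric region in $K\times\rr^q$ exactly when $R$ is at least a critical radius, and that above this radius there are no other isoperimetric regions. The critical radius is determined, up to numerical factors independent of $K$, $m$ and $q$, in terms of the isoperimetric profile of $K$. When $K$ is a segment we obtain its exact value. In particular, we settle the nine-dimensional case of the isoperimetric problem in a slab, left open by Pedrosa and Ritor\'e, and we prove that in slabs of dimension at least twelve every stable tube is isoperimetric.
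\end{abstract}

\subjclass[2020]{49Q10, 49Q20, 52A40, 53A10}
\keywords{Isoperimetric regions, convex cylinders, critical volume, slabs, unduloids}

\maketitle

\section{Introduction}

This paper deals with sets of least relative perimeter for their volume in a \emph{convex cylinder} $C=K\times\rr^q$, where $K\subset\rr^m$ is a compact convex set with interior points and $q\ge1$. The natural candidates for large volumes are the \emph{tubes} $K\times B_R$, where $B_R\subset\rr^q$ is a ball of radius $R$. We want to know for which radii they solve the problem.

Ritor\'e and Vernadakis \cite[Thm.~3.9]{rv}, building on an argument of Duzaar and Steffen \cite{ds}, proved for $q=1$ that every isoperimetric region of sufficiently large volume is a tube. They left the case $q>1$ aside. When $K$ is replaced by a closed Riemannian manifold, the same statement was obtained for all $q$ by Ritor\'e and Vernadakis \cite{rv2} and by Gonzalo \cite{go}. None of these results determines the size of the volume at which tubes take over. Explicit ranges of volumes are known for some particular products of low dimension, see \cite{pr}, \cite{ruiz}. For the fractional perimeter, Seo \cite{seo} has recently given a sufficient radius, depending on the fractional exponent, in terms of the first eigenvalue of the compact factor. For the cylindrically bounded bodies also studied in \cite{rv}, which we do not treat here, we refer to \cite{lrv}.

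We observe in Proposition~\ref{prp:critical} that there is a \emph{critical radius} $R_q(K)$: the tube $K\times B_R$ is isoperimetric if and only if $R\ge R_q(K)$, and for $R>R_q(K)$ tubes are the only isoperimetric regions of their volume. Our main result, Theorem~\ref{thm:main}, states that
\begin{equation}\label{eq:main}
\frac{\Lambda_q(K)}{20}\le R_q(K)\le 25\,\Lambda_q(K),\qquad
\Lambda_q(K)=q\sup_{0<s\le1/2}\frac{s\,\sqrt{1-s^{1/q}}}{J(s)},
\end{equation}
where $J$ is the isoperimetric profile of the uniform probability measure on $K$. Thus \cite[Thm.~3.9]{rv} holds for every $q$, with no regularity of $\partial K$, and with an explicit radius that is optimal for each single $K$ up to a factor independent of both dimensions. For $q=1$ the critical volume is comparable to the volume of $K$ divided by its Cheeger constant, see Corollary~\ref{cor:cheeger}. The proof reduces the problem to a functional inequality on $K$, in the spirit of Bobkov and Houdr\'e \cite{bh}. A gain due to the variation of the volume of the slices is then weighed against a loss due to concavity. A comparison of this kind, carried out with different tools, also underlies \cite{seo}.

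We then turn to the \emph{slab} $[0,1]\times\rr^q$, $q\ge2$, where the constants can be removed. Pedrosa and Ritor\'e \cite{pr} proved that its isoperimetric regions are half-balls or tubes if $q\le7$, and that regions bounded by unduloids are isoperimetric for some volumes if $q\ge9$. The case $q=8$ was left open, and is still listed as such in \cite{br}. It cannot be decided by stability alone, since Hartley \cite{ha} and Koiso and Miyamoto \cite{km} found stable unduloids in this dimension. Numerical plots in \cite[Remark~2.9]{ha} indicate that these are not minimizing.

In Proposition~\ref{prp:exact} we express $R_q([0,1])$, for every $q\ge2$, through the infimum of an explicit function of one variable. From this we deduce in Theorem~\ref{thm:nine} that half-balls and tubes are the only isoperimetric regions in $[0,1]\times\rr^8$, and in Theorem~\ref{thm:high} that $R_q([0,1])$ equals the stability radius of the tube precisely when $q\ge11$. The values are
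\[
R_8([0,1])=\frac{35}{16}\Big(\frac89\Big)^8,\qquad\qquad
R_q([0,1])=\frac{\sqrt{q-1}}{\pi}\quad(q\ge11).
\]
It was known that unduloids close to a tube are stable exactly when $q\ge11$, see \cite{lxx}, \cite{km}, and the whole family of unduloids was explored numerically in \cite{km}. Our proofs involve no numerical integration. They rest on the fact that the Mellin transform of the period of the unduloids is a quotient of Gamma functions. For $q=9,10$ we have no closed form for the infimum.

There are three further sections. Notation and a slicing inequality are collected in Section~\ref{sec:prelim}. General cylinders are studied in Section~\ref{sec:cyl}, and slabs in Section~\ref{sec:slab}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $K\subset\rr^m$ is a convex body, that is, a compact convex set with interior points, and $C=K\times\rr^q$. Points of $C$ are written $(x,y)$. We denote Lebesgue measure in any dimension by $|\cdot|$, Hausdorff measures by $H^s$, and the volume of the unit ball of $\rr^q$ by $\omega_q$. Sets are identified when they differ by a null set. We put
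\[
\theta=\frac{q-1}{q},
\]
and agree that $0^\theta=0$ also when $q=1$.

The perimeters $P_C$, $P_K$ and the reduced boundaries $\partial^*$ are always taken relative to the interior of the ambient convex set. Our reference for these notions is \cite{afp}. A set $E\subset C$ is an \emph{isoperimetric region} if it minimizes $P_C$ among the sets of volume $|E|$. For a tube, with any center,
\[
|K\times B_R|=|K|\,\omega_qR^q,\qquad P_C(K\times B_R)=|K|\,q\,\omega_qR^{q-1}.
\]

Let $\mu$ be the uniform probability measure on $K$. Its \emph{isoperimetric profile} and its \emph{Cheeger constant} are
\[
J(s)=\inf\Big\{\frac{P_K(A)}{|K|}:\mu(A)=s\Big\},\qquad h(K)=\inf_{0<s\le1/2}\frac{J(s)}s .
\]
We have $J(s)=J(1-s)$, and $h(K)>0$ by the Poincar\'e inequality in $BV$. Hence the number $\Lambda_q(K)$ in \eqref{eq:main} is positive and finite.

We shall use the linear form of the Gaussian isoperimetric inequality for measures that are log-concave with respect to a Gaussian.

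\begin{lemma}[\cite{bl}, \cite{ca}]\label{lem:gauss}
Let $z\in\rr^m$, $\tau>0$, and let $\mu_z$ be the probability measure on $K$ whose density $\varrho_z$ is proportional to $e^{-|x-z|^2/(2\tau)}$. Then every $A\subset K$ of finite perimeter satisfies
\[
\min\{\mu_z(A),1-\mu_z(A)\}\le\sqrt{\pi\tau/2}\int_{\partial^*A}\varrho_z\,dH^{m-1}.
\]
\end{lemma}

Let $E\subset C$ have finite volume and finite perimeter, and let $\nu=(\nu_x,\nu_y)$ be its unit normal. Define
\[
E_x=\{y:(x,y)\in E\},\qquad w(x)=|E_x|/\omega_q .
\]
The measure $\omega_qDw$ is the image of $D_x\chi_E$ under the projection to $K$. So $w\in BV(\intt K)$ and, for every Borel function $\xi\ge0$ on $K$,
\begin{equation}\label{eq:hor}
\int_{\partial^*E}\xi(x)\,|\nu_x|\ge\omega_q\int\xi\,d|Dw|.
\end{equation}
The coarea formula on $\partial^*E$ and Vol'pert's slicing theorem, see \cite[\S2]{bcf}, together with the isoperimetric inequality in $\rr^q$, give
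\begin{equation}\label{eq:ver}
\int_{\partial^*E}\xi(x)\,|\nu_y|=\int_K\xi(x)\,P_{\rr^q}(E_x)\,dx\ge q\,\omega_q\int_K\xi\,w^\theta\,dx .
\end{equation}
All our lower bounds for the perimeter come from the following combination of these facts.

\begin{lemma}\label{lem:slice}
For every Borel function $b:[0,\infty)\to[0,1]$,
\[
\frac{P_C(E)}{q\,\omega_q}\ge\int_Kw^\theta\sqrt{1-b(w)^2}\,dx+\frac1q\int_0^\infty b(t)\,P_K(\{w>t\})\,dt .
\]
\end{lemma}

\begin{proof}
Let $\xi=b(\tilde w)$ at the points where $w$ has an approximate limit $\tilde w$, and $\xi=1$ on the remaining Lebesgue null set. Integrate the inequality $1\ge\sqrt{1-\xi^2}\,|\nu_y|+\xi\,|\nu_x|$ over $\partial^*E$ and apply \eqref{eq:hor} and \eqref{eq:ver}. At a point of $\partial^*\{w>t\}$, either $\tilde w$ does not exist or it equals $t$, so that $\xi\ge b(t)$ there. The coarea formula for $BV$ functions then yields $\int\xi\,d|Dw|\ge\int_0^\infty b(t)P_K(\{w>t\})\,dt$.
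\end{proof}

Competitors will be built as follows. Let $q\ge2$ and let $u\ge0$ be a Lipschitz function on $K$ with $\int u\,d\mu=1$. The set $E_u=\{|y|<R\,u(x)^{1/q}\}$ has the volume of $K\times B_R$. Since $K\times\{0\}$ is $H^{m+q-1}$-null, the area formula gives
\begin{equation}\label{eq:graph}
\frac{P_C(E_u)}{P_C(K\times B_R)}=\int_{\{u>0\}}\sqrt{u^{2\theta}+(R/q)^2|\nabla u|^2}\;d\mu .
\end{equation}

\section{Large isoperimetric regions in cylinders}\label{sec:cyl}

Define $R_q(K)\in[0,\infty]$ as the infimum of the radii $R>0$ for which $K\times B_R$ is isoperimetric. To justify the name of critical radius we use the dilations of the factor $\rr^q$, as in \cite{rv}, \cite{rv2}.

\begin{proposition}\label{prp:critical}
Let $R>0$. The tube $K\times B_R$ is isoperimetric if and only if $R\ge R_q(K)$. If $R>R_q(K)$, every isoperimetric region of volume $|K\times B_R|$ is a tube.
\end{proposition}

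\begin{proof}
The map $\varphi_t(x,y)=(x,ty)$ multiplies volumes by $t^q$, and
\begin{equation}\label{eq:dil}
P_C(\varphi_t(E))=t^{q-1}\int_{\partial^*E}\sqrt{t^2|\nu_x|^2+|\nu_y|^2}.
\end{equation}
Let $E$ have finite perimeter and $|E|=|K\times B_R|$. If $R>R_q(K)$, choose $t<1$ so that $K\times B_{tR}$ is isoperimetric. Then
\[
t^{q-1}P_C(K\times B_R)=P_C(K\times B_{tR})\le P_C(\varphi_t(E))\le t^{q-1}P_C(E),
\]
and so $K\times B_R$ is isoperimetric. Equality forces $\nu_x=0$ almost everywhere. In that case $E=K\times F$, and $F$ is a ball by the Euclidean isoperimetric theorem. If $R=R_q(K)$, the first inequality above holds for all $t>1$, and we let $t\downarrow1$ in \eqref{eq:dil}.
\end{proof}

We first bound the critical radius from above.

\begin{proposition}\label{prp:upper}
If $R\ge25\,\Lambda_q(K)$, then $K\times B_R$ is isoperimetric.
\end{proposition}

\begin{proof}
Let $E$ have finite perimeter and the volume of the tube, and set $u=w/R^q$, so that $\int u\,d\mu=1$. By Lemma~\ref{lem:slice}, for every Borel function $b$ with values in $[0,1]$,
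\begin{equation}\label{eq:start}
\frac{P_C(E)}{P_C(K\times B_R)}\ge\int u^\theta\sqrt{1-b(u)^2}\,d\mu+\frac Rq\int_0^\infty b(t)\,J(\mu\{u>t\})\,dt .
\end{equation}
Let $M$ be a median of $u$. Markov's inequality gives $0\le M\le2$. For $t\ge0$ define
\begin{align*}
\delta(t)&=1-\max\{2,t\}^{-1/q},& d(t)&=\min\{1,|t-M|\},\\
b(t)&=\sqrt{\delta(t)}\;d(t),& \Phi(t)&=\delta(t)\,d(t)\,|t-M| .
\end{align*}
Notice that $1/(2q)\le1-2^{-1/q}\le\delta\le1$. We compare each term of \eqref{eq:start} with $\int\Phi(u)\,d\mu$.

\smallskip
\noindent Step 1. \emph{The last term of \eqref{eq:start} is at least $\frac{50}7\int\Phi(u)\,d\mu$.}

Let $s(t)=\mu\{u>t\}$ for $t>M$, and $s(t)=\mu\{u\le t\}$ for $t<M$. In both cases $s(t)\le1/\max\{2,t\}$, so that $1-s(t)^{1/q}\ge\delta(t)$. The definition of $\Lambda_q(K)$ gives $(R/q)J(s(t))\ge25\,s(t)\sqrt{\delta(t)}$. By the symmetry of $J$ and Fubini's theorem, the term in question is at least
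\[
25\int_0^\infty\delta(t)\,d(t)\,s(t)\,dt=25\int\Big|\int_M^{u}\delta(t)\,d(t)\,dt\Big|\,d\mu .
\]
The function $t^{-3/2}\delta(t)$ is decreasing, because for $t>2$
\[
\frac{t\,\delta'(t)}{\delta(t)}=\frac1{q\,(t^{1/q}-1)}\le\frac1{\log t}<\frac32 .
\]
Let $t=M+\tau(u-M)$, with $0\le\tau\le1$. If $u\ge M$ then $\tau u\le t\le u$, and if $u<M$ then $\delta(t)=\delta(u)$. So $\delta(t)\ge\tau^{3/2}\delta(u)$ in both cases. Moreover $d(t)\ge\tau\,d(u)$. Hence the absolute value of the inner integral is at least $\Phi(u)\int_0^1\tau^{5/2}d\tau=\frac27\Phi(u)$.

\smallskip
\noindent Step 2. \emph{For all $t\ge0$ we have $t^\theta\sqrt{1-b(t)^2}\ge t^\theta-3\Phi(t)$.}

Indeed, $\sqrt{1-b^2}\ge1-b^2$ and $t^\theta d(t)\le(2+|t-M|)\,d(t)\le3|t-M|$.

\smallskip
\noindent Step 3. \emph{There is an affine function $\ell$ with $\ell(1)\ge1$ and $\ell(t)-t^\theta\le4\Phi(t)$ for all $t\ge0$.}

Suppose that $M\le3/4$, and take $\ell(t)=t$. There is nothing to prove for $t\le1$. For $1\le t\le M+1$,
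\[
t-t^\theta\le\frac{t(t-1)}q\le\frac4{3q}\Big(t-\frac34\Big)^2\le\frac83\,\Phi(t).
\]
For $t\ge M+1$ we have $t-t^\theta\le t\,\delta(t)\le2\Phi(t)$.

Suppose now that $M>3/4$, and let $\ell$ be the tangent line to $t^\theta$ at $M$. By concavity, $\ell(1)\ge1$. The inequality between the geometric and harmonic means gives $r^\theta\ge r/(\theta+(1-\theta)r)$ for $r>0$. Therefore
\[
\theta r+1-\theta-r^\theta\le\frac{\theta(1-\theta)(r-1)^2}{\theta+(1-\theta)r}\le\frac{(r-1)^2}q,
\]
and the two outer terms are equal at $r=0$. Taking $r=t/M$ we obtain
\[
\ell(t)-t^\theta\le2M^{\theta-2}\,\delta(t)\,(t-M)^2 .
\]
If $|t-M|\le1$, the right side is at most $\frac{32}9\Phi(t)$. If $t<M-1$, then $M>1$ and $M^{\theta-2}|t-M|\le1$, so it is at most $2\Phi(t)$. Finally, if $t>M+1$,
\[
\ell(t)-t^\theta\le\big(M^{-1/q}-t^{-1/q}\big)(t-M)\le\big(2^{1/q}-1+\delta(t)\big)(t-M)\le3\Phi(t).
\]

\smallskip
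By the three steps, the right side of \eqref{eq:start} is at least
\[
\int\Big(\ell(u)-7\,\Phi(u)+\frac{50}7\,\Phi(u)\Big)\,d\mu\ge\ell(1)\ge1 .\qedhere
\]
\end{proof}

For the opposite bound we need to replace a subset of $K$ by a function of controlled energy, with constants that do not depend on $m$. The next lemma is a variant of the inequality of Buser \cite{bu} and Ledoux \cite{le}. In place of the heat flow we condition on a Gaussian observation, an idea from stochastic localization \cite{el}.

\begin{lemma}\label{lem:smooth}
Let $A\subset K$, $s=\mu(A)\in(0,1/2]$ and $p=P_K(A)/|K|<\infty$. Then there is a Lipschitz function $\phi:K\to[0,1]$ such that
\[
\mu\{\phi>0\}\le\frac{7s}5,\qquad\int\phi^2\,d\mu\ge\frac{9s}{25},\qquad\int|\nabla\phi|^2\,d\mu\le\frac{10\pi p^2}s .
\]
\end{lemma}

\begin{proof}
Define $\tau>0$ by $\sqrt{\pi\tau/2}\;p=s/5$. Let $X$ have law $\mu$, let $Z$ be an independent standard Gaussian vector in $\rr^m$, and let $X'=X+\sqrt\tau Z$. The law of $X$ given $X'=z$ is the measure $\mu_z$ of Lemma~\ref{lem:gauss}, and $\mathbb E\,\varrho_{X'}(x)=1/|K|$ for every $x\in K$. Set
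\[
G=\{z:\mu_z(A)>1/2\},\qquad f(x)=\mathbb P\big(x+\sqrt\tau Z\in G\big).
\]
Averaging the inequality of Lemma~\ref{lem:gauss} we get
\[
\int|f-\chi_A|\,d\mu=\mathbb P\big(\chi_G(X')\ne\chi_A(X)\big)=\mathbb E\min\{\mu_{X'}(A),1-\mu_{X'}(A)\}\le\frac s5 .
\]
We also have $\nabla f(x)=\tau^{-1/2}\,\mathbb E\big[(\chi_G(x+\sqrt\tau Z)-f(x))Z\big]$. The Cauchy--Schwarz inequality, applied to the component along an arbitrary unit vector, gives
\[
|\nabla f|^2\le f(1-f)/\tau\le|f-\chi_A|/\tau .
\]
Let $\phi=(2f-1)_+$. Then $\mu(\{\phi>0\}\setminus A)\le2s/5$, $\int_A\phi\,d\mu\ge3s/5$, and $\int|\nabla\phi|^2d\mu\le4s/(5\tau)$. The three claims follow.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{thm:main}
Let $K\subset\rr^m$ be a convex body and $q\ge1$. Then
\[
\frac{\Lambda_q(K)}{20}\le R_q(K)\le25\,\Lambda_q(K).
\]
In particular, for $R>25\,\Lambda_q(K)$ the tubes are the only isoperimetric regions of volume $|K|\,\omega_qR^q$ in $K\times\rr^q$, while for $R<\Lambda_q(K)/20$ they are not isoperimetric.
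\end{theorem}

\begin{proof}
By Propositions~\ref{prp:critical} and~\ref{prp:upper}, only the lower bound remains. Assume that $K\times B_R$ is isoperimetric. Let $A$, $s$, $p$ be as in Lemma~\ref{lem:smooth}, and put
\[
\sigma=\sqrt{1-s^{1/q}},\qquad\eta=\frac{Rp}{qs}.
\]
We must show that $\eta\ge\sigma/20$. Comparing the tube with $A\times B_{Rs^{-1/q}}$ we obtain $s^{1/q}+\eta\ge1$, that is,
\begin{equation}\label{eq:product}
\eta\ge\sigma^2 .
\end{equation}
This suffices when $\sigma\ge1/20$.

Suppose that $\sigma<1/20$. Then $q\ge2$ and $s^{-3/q}<1.01$. Take $\phi$ from Lemma~\ref{lem:smooth} and $u=\phi^2/\int\phi^2d\mu$, so that $u\le25/(9s)\le s^{-3}$. By H\"older's inequality and $7s/5\le\sqrt s$,
\[
\int u^\theta\,d\mu\le\mu\{\phi>0\}^{1/q}\le s^{1/(2q)}\le1-\frac{\sigma^2}2 .
\]
On $\{u>0\}$ we have $|\nabla u|^2/u^\theta=4u^{1/q}|\nabla\phi|^2/\int\phi^2d\mu$. So \eqref{eq:graph} gives
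\[
1\le\int u^\theta d\mu+\frac{R^2}{2q^2}\int_{\{u>0\}}\frac{|\nabla u|^2}{u^\theta}\,d\mu
\le1-\frac{\sigma^2}2+2\cdot1.01\cdot\frac{250\pi}9\,\eta^2 .
\]
Hence $\sigma^2\le400\,\eta^2$.
\end{proof}

In the setting of \cite[Thm.~3.9]{rv} we obtain

\begin{corollary}\label{cor:cheeger}
Let $v_0$ be the least volume for which the product of $K$ with an interval is isoperimetric in $K\times\rr$. Then
\[
\frac{|K|}{h(K)}\le v_0\le\frac{50\,|K|}{h(K)} .
\]
\end{corollary}

\begin{proof}
We have $v_0=2|K|R_1(K)$ and $\Lambda_1(K)\le1/h(K)$. On the other hand, \eqref{eq:product} gives $R_1(K)\,p/s\ge1-s\ge1/2$.
\end{proof}

\begin{remark}
The profile $J$ is concave \cite[Cor.~6.12]{mi1}, so that $h(K)=2J(1/2)$ and
\[
\frac{\sqrt{q/2}}{h(K)}\le\Lambda_q(K)\le\frac q{h(K)} .
\]
Both orders occur, which is why the whole profile enters \eqref{eq:main}. For the cube $[0,1]^m$ we have $J(1/2)\le1$, and $J(s)\ge c\,s\sqrt{\log(1/s)}$ for $s\le1/2$ with a universal $c>0$, see \cite{bm}. Hence $R_q([0,1]^m)$ is of order $\sqrt q$, uniformly in $m$. For the cone $\{(x_1,x')\in\rr^m:m|x'|\le x_1\le m\}$, the mean distance to the barycenter is bounded, so $h$ is bounded below uniformly in $m$ by \cite{kls}. Its sections give $J(s)\le s^{1-1/m}$. Taking $s=2^{-q}$, we see that its critical radius is of order $q$ whenever $m\ge q$.
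\end{remark}

\begin{remark}
Convexity plays no role in Lemma~\ref{lem:slice} or in Propositions~\ref{prp:critical} and~\ref{prp:upper}. The same proofs give $R_q\le25\,\Lambda_q$ when $K$ is a compact connected Riemannian manifold. This makes the theorem of \cite{rv2} and \cite{go} explicit.
\end{remark}

\section{Isoperimetric regions in slabs}\label{sec:slab}

In this section $q\ge2$, $n=q-1$, and the cylinder is the slab $S_L=[0,L]\times\rr^q$. We normalize volume and perimeter by
\[
V(E)=\frac{|E|}{\omega_q}=\int_0^Lw\,dx,\qquad\cP(E)=\frac{P_{S_L}(E)}{q\,\omega_q},
\]
so that the tube of radius one has $V=\cP=L$. If $w$ is constant, \eqref{eq:ver} gives
\begin{equation}\label{eq:const}
\cP(E)\ge L^{1/q}\,V(E)^\theta,\quad\text{with equality only for tubes.}
\end{equation}
To treat the other sets we define, for $c\ge0$ and $\la>0$,
\[
\cA(c,\la)=\int_0^\infty\sqrt{\big(r^{2n}-(c+\la r^q)^2\big)_+}\;dr .
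\]
The next lemma uses a chord of the profile of $\rr^q$. Such chords also parametrize the generalized unduloids of Milman \cite{mi2}.

\begin{lemma}\label{lem:chord}
Let $E\subset S_L$ have finite volume and perimeter, and suppose that $w$ is not constant. Then there are $c\ge0$ and $\la>0$ such that $\cA(c,\la)>0$ and
\[
\cP(E)\ge cL+\la V(E)+\cA(c,\la).
\]
Moreover, $c>0$ if the essential infimum of $w$ is positive.
\end{lemma}

\begin{proof}
Being a $BV$ function of one variable, $w$ is bounded. Let $w_0<w_1$ be its essential infimum and supremum, and let $c+\la t$ be the affine function that agrees with $t^\theta$ at $w_0$ and $w_1$. Since $t^\theta$ is increasing and strictly concave, $c$ and $\la$ have the stated signs, and $c+\la t<t^\theta$ exactly on $(w_0,w_1)$. Apply Lemma~\ref{lem:slice} with
\[
b(t)=\sqrt{1-(c+\la t)^2\,t^{-2\theta}}\quad\text{on }(w_0,w_1),\qquad b=0\quad\text{elsewhere}.
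\]
Then $w^\theta\sqrt{1-b(w)^2}=c+\la w$ almost everywhere, and $\{w>t\}$ has perimeter at least one for $w_0<t<w_1$. The substitution $t=r^q$ gives $\frac1q\int b\,dt=\cA(c,\la)$.
\end{proof}

One parameter can be removed by scaling. Let
\[
a(c)=\cA(c,\theta),\qquad\psi(c)=\max_{r\ge0}\,\big(r^q-\theta r^{q+1}-cr\big).
\]
Since the maximum of $r^n-\theta r^q$ is $1/q$, these continuous functions are positive on $[0,1/q)$ and vanish for $c\ge1/q$. We define
\begin{equation}\label{eq:Lq}
L_q=\inf_{0\le c<1/q}\frac{a(c)}{\psi(c)} .
\end{equation}
With $r=\la/\theta$ and $c'=c\,r^n$ we have
\begin{equation}\label{eq:scale}
\cA(c,\la)=r^{-q}a(c'),\qquad1-c-\la=r^{-q}\big(r^q-\theta r^{q+1}-c'r\big).
\end{equation}
Therefore
\begin{equation}\label{eq:AL}
\cA(c,\la)\ge L_q\,(1-c-\la)\qquad\text{for all }c\ge0,\ \la>0 .
\end{equation}
When $\cA(c,\la)>0$, equality can only hold if $c'$ realizes the infimum \eqref{eq:Lq}.

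To compute $a$ we need some notation. For a bounded measurable function $\kappa$ on $[0,\infty)$, let $\hat\kappa$ be its Laplace transform, let $\kappa^{*j}$ be its convolution powers, and put
\[
Y_\kappa(t)=1+\sum_{j\ge1}\frac1{j!}\int_0^t\kappa^{*j}(s)\,ds .
\]
The Laplace transform of $Y_\kappa$ is $z^{-1}\exp\hat\kappa(z)$, for $z>0$. The value $Y_\kappa(t)$ only depends on the restriction of $\kappa$ to $[0,t]$, and
\begin{equation}\label{eq:conv}
\Big|\int_0^t\kappa^{*j}\Big|\le\Big(\int_0^t|\kappa|\Big)^j,\qquad
Y_{\kappa_1+\kappa_2}=Y_{\kappa_1}+\sum_{j\ge1}\frac1{j!}\,Y_{\kappa_1}*\kappa_2^{*j}.
\end{equation}
Binet's formula \cite[\S12.31]{ww} states that $\Gamma(z+1)=\sqrt{2\pi z}\,(z/e)^z\exp\hat\beta(z)$ for $z>0$, where
\begin{equation}\label{eq:beta}
\beta(t)=\frac1t\Big(\frac12\coth\frac t2-\frac1t\Big)=\sum_{j\ge1}\frac2{t^2+4\pi^2j^2}=\frac1{12}-\frac{t^2}{720}+O(t^4).
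\end{equation}
Let $\beta_\alpha(t)=\alpha^{-1}\beta(t/\alpha)$, so that $\hat\beta_\alpha(z)=\hat\beta(\alpha z)$. We define $T=\pi/\sqrt n$ and
\begin{equation}\label{eq:k}
\begin{split}
k(t)&=\beta_1(t)+\beta_n(t)-2\beta_q(t)+2\beta_{q/2}(t)-\frac{1-e^{-t/q}}t\\
&=\frac1t\Big(\frac1{e^t-1}+\frac1{e^{t/n}-1}-\frac1{\sinh(t/q)}+e^{-t/q}\Big).
\end{split}
\end{equation}
The function $k$ is smooth and bounded on $[0,\infty)$, and $k(0)=(q^2-10q+10)/(12qn)$.

\begin{lemma}\label{lem:mellin}
The function $Y=Y_k$ is non-negative and, for $c=e^{-t}/q$ with $0\le t\le\infty$,
\begin{equation}\label{eq:rep}
a(c)=\frac Tq\int_0^tY(s)\,e^{-s}ds,\qquad\psi(c)=\frac1q\int_0^t\rho(s)\,e^{-s}ds .
\end{equation}
Here $\rho$ is a smooth function with $\rho(0)=1$, $\rho'(0)=1/(qn)$ and
\begin{equation}\label{eq:rho}
\frac{q^2-e^{-t}}{q^2-1}\le\rho(t)\le1+\frac{1-e^{-t}}{qn}.
\end{equation}
\end{lemma}

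\begin{proof}
For $r>0$ and $0<\zeta<1$, let $G(r,\zeta)=r^n(\sqrt{1-\zeta^2}-\theta r)$. Then $a(c)$ is the mass of $\{G>c\}$ for the measure $r^n\,dr\,d\zeta$. So the function $\tilde a(t)=a(e^{-t}/q)$ satisfies, for $z>0$,
\begin{align*}
\int_0^\infty e^{-zt}\,q\,e^t\,d\tilde a(t)&=q^z\iint_{\{G>0\}}G^{z-1}r^n\,dr\,d\zeta\\
&=\frac{q^z}{\theta^{nz+1}}\,\frac{\Gamma(nz+1)\,\Gamma(z)}{\Gamma(qz+1)}\int_0^1(1-\zeta^2)^{qz/2}\,d\zeta,
\end{align*}
the integral in $r$ being a Beta integral. By Binet's formula, the factor in front of the last integral equals
\[
\sqrt{\frac{2\pi}{\theta z}}\;\exp\big(\hat\beta_1+\hat\beta_n-\hat\beta_q\big)(z).
\]
By the duplication formula and Binet's formula, the last integral equals
\[
\frac{\sqrt\pi}2\,\frac{\Gamma(\frac{qz}2+1)}{\Gamma(\frac{qz}2+\frac32)}
=\frac{2^{qz}\,\Gamma(\frac{qz}2+1)^2}{(qz+1)\,\Gamma(qz+1)}
=\frac{\sqrt{\pi qz/2}}{qz+1}\,\exp\big(2\hat\beta_{q/2}-\hat\beta_q\big)(z).
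\]
The Laplace transform of $(1-e^{-t/q})/t$ is $\log(1+1/(qz))$. Hence the product of the last two expressions is $Tz^{-1}\exp\hat k(z)$. Uniqueness of the Laplace transform gives $q\,e^t\,d\tilde a=T\,Y\,dt$. This proves the formula for $a$, and also $Y\ge0$.

A positive number $r$ is a critical point of $r^q-\theta r^{q+1}-cr$ if and only if
\[
F(r):=r^n\big(q^2-(q^2-1)\,r\big)=e^{-t}.
\]
The function $F$ increases up to $q/(q+1)$ and decreases afterwards, and $F(1)=1$. So the maximum defining $\psi(c)$ is attained only at the root $\rho(t)\ge1$, and $\psi'(c)=-\rho(t)$. This gives the formula for $\psi$. From $(q^2-1)\rho=q^2-e^{-t}\rho^{-n}$ we get the lower bound in \eqref{eq:rho}. The upper bound and the value of $\rho'(0)$ follow because $F$ is concave on $[1,\infty)$ and $F'(1)=-qn$.
\end{proof}

In particular, $a(c)/\psi(c)\to T$ as $c\uparrow1/q$. Hence $0<L_q\le T$, and the infimum \eqref{eq:Lq} is attained if $L_q<T$.

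\begin{proposition}\label{prp:exact}
For every $q\ge2$ we have $R_q([0,1])=1/L_q$.
\end{proposition}

\begin{proof}
Let $L=L_q$. By \eqref{eq:const}, Lemma~\ref{lem:chord} and \eqref{eq:AL}, every $E\subset S_L$ with $V(E)=L$ satisfies $\cP(E)\ge L$. So the tube of radius one is isoperimetric in $S_L$, and $R_q([0,1])\le1/L_q$ by scaling.

For $K=[0,1]$ and $u=1+\eps\cos\pi x$, the quotient \eqref{eq:graph} equals
\[
1+\frac{\eps^2}{4q^2}\,(\pi^2R^2-n)+O(\eps^3).
\]
This is the classical instability of thin tubes. It gives $R_q([0,1])\ge1/T$, which concludes the proof if $L_q=T$.

Suppose that $L_q<T$. By Proposition~\ref{prp:critical}, it is enough to find a set in $S_L$ with $V=\cP=L$ that is not a tube. As the infimum \eqref{eq:Lq} is attained, \eqref{eq:scale} provides $(c,\la)$ with $\cA(c,\la)=L(1-c-\la)>0$. By \eqref{eq:AL}, this pair minimizes $\cA+L(c+\la)$. Let $\ell(r)=c+\la r^q$, let $(r_0,r_1)$ be the interval where $\ell<r^n$, and write $\Delta=\sqrt{r^{2n}-\ell^2}$. The curve $x(r)=\int_r^{r_1}\ell/\Delta$ generates a hypersurface of revolution. Its width, normalized enclosed volume and normalized area are
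\[
X=\int_{r_0}^{r_1}\frac\ell\Delta\,dr,\qquad V=\int_{r_0}^{r_1}\frac{r^q\ell}\Delta\,dr,\qquad
\cP=\int_{r_0}^{r_1}\frac{r^{2n}}\Delta\,dr=\cA+cX+\la V .
\]
The positive zeros of $\Delta^2$ are simple, so we may differentiate under the integral sign to get $V=-\partial_\la\cA=L$. If $c>0$ we get in the same way $X=-\partial_c\cA=L$, and we have an unduloid joining the two walls of $S_L$. If $c=0$, the hypersurface is a half-sphere centered on a wall. Fatou's lemma, applied to $(\cA(0,\la)-\cA(\eps,\la))/\eps\le L$ as $\eps\downarrow0$, gives $X\le L$, so that it is contained in $S_L$. In both cases $\cP=\cA+cL+\la L=L$.
\end{proof}

Recall that $[0,1]\times B_R$ is stable if and only if $R\ge\sqrt{q-1}/\pi$, see \cite{lxx}, \cite{km}. In high dimensions this local condition is already sufficient for minimality.

\begin{theorem}\label{thm:high}
Let $q\ge11$. Then $[0,1]\times B_R$ is isoperimetric in $[0,1]\times\rr^q$ if and only if $R\ge\sqrt{q-1}/\pi$, and in this case tubes are the only isoperimetric regions of its volume. For $2\le q\le10$ we have instead $R_q([0,1])>\sqrt{q-1}/\pi$.
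\end{theorem}

\begin{proof}
By \eqref{eq:rep}, the sign of $a(c)-T\psi(c)$ is that of
\[
D(t)=\int_0^t\big(Y(s)-\rho(s)\big)\,e^{-s}ds .
\]
We have $Y(0)=\rho(0)$ and $Y'(0)-\rho'(0)=(q^2-10q-2)/(12qn)$. This number is negative for $2\le q\le10$. So $L_q<T$ for these $q$, which is the last claim.

Let $q\ge11$. We shall prove that $D(t)>0$ for $0<t\le\infty$. The function $g(t)=t\beta(t)$ is increasing, and $2g(2x)-g(x)=\frac12\tanh\frac x2$. With $x=t/q$, it follows from \eqref{eq:k} that
\[
t\,k(t)\ge t\beta(t)+\frac12\tanh\frac x2-1+e^{-x}\ge t\beta(t)-\Big(\frac{3x}4-\frac{x^2}2+\frac{3x^3}{16}\Big).
\]
The cubic in parentheses is increasing, so we may replace $x$ by $t/11$. Jensen's inequality applied to the series in \eqref{eq:beta}, with weights $6/(\pi^2j^2)$, gives
\[
\beta(t)\ge\frac5{60+t^2}=\frac1{12}-\frac t{12}\cdot\frac t{60+t^2}\ge\frac1{12}-\frac t{204},\qquad0\le t\le5 .
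\]
Hence, on $[0,5]$,
\[
k(t)\ge\frac1{66}-\Big(\frac1{204}-\frac1{242}+\frac{15}{21296}\Big)\,t\ge\frac{3\,(10-t)}{2000}>0 .
\]
All terms in the series defining $Y$ are then non-negative on $[0,5]$, and so
\[
Y(t)\ge1+\frac{3t}{200}-\frac{3t^2}{4000},\qquad0\le t\le5 .
\]
By \eqref{eq:rho}, $\rho(t)\le1+(1-e^{-t})/110\le1+t/110$. Thus $Y>\rho$ and $D>0$ on $(0,5]$. For $t>5$ we use $Y\ge0$ on $[5,\infty)$ to get
\begin{align*}
D(t)&\ge\int_0^5\Big(\frac{3s}{200}-\frac{3s^2}{4000}\Big)e^{-s}ds-\int_0^\infty\frac{1-e^{-s}}{110}\,e^{-s}ds-e^{-5}\\
&=\frac{27}{2000}-\frac1{220}-\frac{4249}{4000}\,e^{-5}>0.001 .
\end{align*}

So $L_q=T$ and the infimum \eqref{eq:Lq} is not attained. Propositions~\ref{prp:exact} and~\ref{prp:critical} give the statement, except for uniqueness at the critical radius. This follows from \eqref{eq:const} and Lemma~\ref{lem:chord}, since \eqref{eq:AL} is now strict whenever $\cA(c,\la)>0$.
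\end{proof}

We finally consider $q=8$, where the infimum is attained at the other end of the interval. In this case $a(0)=\frac{16}{315}(\frac87)^8$ and $\psi(0)=\frac19(\frac{64}{63})^8$. We set
\[
L_*=\frac{a(0)}{\psi(0)}=\frac{16}{35}\Big(\frac98\Big)^8=1.17293\ldots
\]

\begin{lemma}\label{lem:eight}
If $q=8$, then $a(c)>L_*\,\psi(c)$ for $0<c<1/8$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:Ybounds}
Y(t)\le1.0001\quad\text{for }t\ge0,\qquad\qquad Y(t)\ge1-\frac t{111}\quad\text{for }0\le t\le1 .
\end{equation}
We have $k(0)=-1/112$. The second expression in \eqref{eq:k} gives the other entries of the first row of the following table, with an error smaller than $0.1$. The second row will be used below.
\[
\begin{array}{c|rrrrrrr}
t&0&1&2&3&4&5&6\\ \hline
10^4\,k(t)&-89.3&-28.3&2.3&11.5&8.8&1.4&-6.6\\
10^4\,\bar k(t)&-84&-23&8&17&14&7&-1
\end{array}
\]

Writing $\xi=e^{-t/56}$, the function $(1-e^{-t})\,t\,k(t)$ becomes the polynomial
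\[
\begin{split}
\sum_jN_j\,\xi^j=-\xi^7+\xi^8+\xi^{16}&-2\xi^{21}+\xi^{24}+\xi^{32}-2\xi^{35}\\
&+\xi^{40}+\xi^{48}-2\xi^{49}+2\xi^{56}-\xi^{63}.
\end{split}
\]
It factors as $(1-\xi)^2\sum_iW_i\,\xi^{i-1}$, where $W_i=\sum_jN_j\,(i-j)_+$. The sequence $W_i$ vanishes outside $[7,63]$ and is linear between the following nodes:
\[
\begin{array}{c|rrrrrrrrrrrr}
i&7&8&16&21&24&32&35&40&48&49&56&63\\ \hline
W_i&0&-1&-1&4&1&1&4&-1&-1&0&-7&0
\end{array}
\]
It changes sign twice. By Descartes' rule of signs, $k$ has at most two positive zeros. By the first table they lie in $(1,2)$ and $(5,6)$, and so $k<0$ on $[6,\infty)$.

The series in \eqref{eq:beta} gives $|\beta''|\le|\beta''(0)|=1/360$. Since $(1-e^{-t/8})/t=\int_0^{1/8}e^{-xt}dx$, we obtain $k'(0)=1/128$ and
\begin{equation}\label{eq:k2}
|k''|\le\frac1{360}\Big(1+\frac1{7^3}+\frac2{8^3}+\frac2{4^3}\Big)+\frac1{1536}<\frac1{250}.
\end{equation}
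So on an interval of length one, $k$ exceeds its chord by at most $5\cdot10^{-4}$. Let $\bar k$ interpolate linearly the values in the first table on $[0,6]$, and let $\bar k=0$ for $t>6$. Then $k\le\bar k$ everywhere. As $Y\ge0$, the identity in \eqref{eq:conv} gives $Y\le Y_{\bar k}$.

The function $\bar k$ is negative on $[0,1]$, with integral $-53.5\cdot10^{-4}$ there, while $\int_0^\infty\bar k_+\le46\cdot10^{-4}$. Hence $\int_0^t\bar k\le0$ for all $t$. Moreover $\int_0^\infty|\bar k|<0.012$, so that
\[
Y\le Y_{\bar k}\le1+\big(e^{0.012}-1-0.012\big)<1.0001 .
\]
By \eqref{eq:k2} and $k'(0)=1/128$, the function $k$ increases on $[0,1]$. Thus $|k|\le1/112$ there, and \eqref{eq:conv} gives $|Y(t)-1|\le e^{t/112}-1\le t/111$. This proves \eqref{eq:Ybounds}.

Let $\gamma=L_*/T=\sqrt7L_*/\pi$, so that $0.9877<\gamma<0.988$. By \eqref{eq:rep} we must show that
\[
D(t)=\int_0^t\big(Y(s)-\gamma\rho(s)\big)\,e^{-s}ds
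\]
is positive for $0<t<\infty$. The definition of $L_*$ means that $D(\infty)=0$.

For $0<t\le1$ we use \eqref{eq:Ybounds} and $\rho(s)\le1+s/56$ to get
\[
D(t)\ge\int_0^t(0.012-0.027\,s)\,e^{-s}ds .
\]
The right side first increases and then decreases, and its value at $t=1$ is $0.042/e-0.015>0$. So it is positive on $(0,1]$.

For $t\ge1$ we use $D(\infty)=0$, \eqref{eq:Ybounds} and the lower bound in \eqref{eq:rho}:
\begin{align*}
e^tD(t)=e^t\int_t^\infty\big(\gamma\rho(s)-Y(s)\big)\,e^{-s}ds
&\ge\gamma\,\frac{64-e^{-t}/2}{63}-1.0001\\
&\ge0.9877\cdot\frac{63.8}{63}-1.0001>0 .\qedhere
\end{align*}
\end{proof}

\begin{theorem}\label{thm:nine}
Let $R_*=\frac{35}{16}(\frac89)^8$ and $v_*=\omega_8R_*^8$. The isoperimetric regions of volume $v$ in the slab $[0,1]\times\rr^8\subset\rr^9$ are exactly the half-balls centered on a wall if $v<v_*$, the tubes if $v>v_*$, and the sets of both types if $v=v_*$.
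\end{theorem}

\begin{proof}
By Lemma~\ref{lem:eight}, $L_8=L_*=1/R_*$ and the infimum \eqref{eq:Lq} is attained only at $c=0$. The case $v>v_*$ follows from Propositions~\ref{prp:exact} and~\ref{prp:critical}.

If $v\le v_*$, a dilation reduces the problem to sets $E\subset S_L$ with $V(E)=L_*$, where $L\ge L_*$, and $L=L_*$ exactly when $v=v_*$. The half-ball of radius $9/8$ has $V=\cP=\frac{128}{315}(\frac98)^9=L_*$, and it fits in $S_L$ because $9/8<L_*$. We show that $\cP(E)\ge L_*$ and identify the cases of equality.

\smallskip
\noindent Case 1. \emph{$w$ is constant.} By \eqref{eq:const}, $\cP(E)\ge L_*$, with equality if and only if $L=L_*$ and $E$ is a tube.

\smallskip
\noindent Case 2. \emph{$w$ is not constant and has positive essential infimum.} Lemma~\ref{lem:chord} applies with $c>0$, so that \eqref{eq:AL} is strict. Hence
\[
\cP(E)\ge cL_*+\la L_*+\cA(c,\la)>L_* .
\]

\smallskip
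\noindent Case 3. \emph{$w$ has essential infimum zero.} Then a one-sided limit of $w$ vanishes at some $x_0\in[0,L]$, and so the trace of $E$ on that side of $\{x=x_0\}$ is null. Consequently $P_{S_L}(E)$ is the sum of the perimeter of $E\cap\{x<x_0\}$ relative to the half-space $\{x>0\}$ and the perimeter of $E\cap\{x>x_0\}$ relative to the half-space $\{x<L\}$. In a half-space the only isoperimetric regions are the half-balls centered on the boundary, and the profile is a multiple of $v^{8/9}$, which is strictly subadditive. Therefore $\cP(E)\ge L_*$, with equality if and only if one of the two pieces is null and the other one is a half-ball centered on a wall.
\end{proof}

\end{document}
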